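# Two first-order phase transitions in combinatorial quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Combinatorial quantum gravity is an exponential random graph model in which a $2D$-regular bipartite graph on $N$ vertices is weighted by its total Ollivier curvature. It has been conjectured that a continuous phase transition leads from its random phase to a geometric phase. We disprove this conjecture for every $D\ge2$. For $D=2$ we show that there are two first-order transitions, at inverse temperatures $\frac5{24}\log N$ and $\frac38\log N$, with a phase of cubes in between, and we describe both critical windows. Just beyond the second transition geometry does emerge: the graph consists of large square-tiled spheres and converges locally to $\mathbb Z^2$.

## 1. Introduction

### 1.1. Background

A random regular graph is locally a tree, whereas a graph that discretises a manifold has many short cycles. A basic question in discrete quantum gravity is whether a local energy can turn the former into the latter, and through what kind of phase transition (see, e.g., Chen and Plotkin (2013), Akara-pipattana, Chotibut and Evnin (2021)). The order of the transition matters, because a continuum theory is to be defined at a continuous one.

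Combinatorial quantum gravity uses the curvature of Ollivier (2009) as the energy. Let $k=2D\ge4$ and $N=2n$. Let $\mathcal G_N$ be the set of $k$-regular bipartite graphs on $n$ labelled black and $n$ labelled white vertices that satisfy the *hard-core condition*: two squares (4-cycles) share at most one edge. Equivalently, there is no $K_{2,3}$. An edge $f$ that lies in $S(f)$ squares then has Ollivier curvature $-\frac2k(k-2-S(f))_+$. The model is
$$
\mathbb P_\beta(G)=\frac{\mathrm e^{-\beta H(G)}}{Z},\qquad H(G)=\sum_{f\in E(G)}\big(k-2-S(f)\big)_+,\qquad G\in\mathcal G_N, \tag{1.1}
$$
where $\beta=\beta_N\ge0$.

Trugenberger (2017) introduced this ensemble, without the positive part in $H$, and conjectured a continuous transition from a random to a geometric phase at $\beta\asymp N^{2/D-1}$. Kelly, Trugenberger and Biancalana (2019) introduced the exact energy (1.1) and reported numerical evidence for continuity. Gorsky and Valba (2021) instead observed a first-order transition for the energy without the positive part. The review by Trugenberger (2025) accepts this, but maintains that the transition for the exact energy is continuous, and that for $D=2$ it leads to negatively curved surfaces. We know of no earlier rigorous result on the transition in (1.1).

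The closest rigorous results concern triangles. Collet and Eckmann (2002) and van der Hoorn, Lippner and Mossel (2019) counted regular graphs with linearly many triangles, and the latter showed that these typically split off cliques. Chakraborty, van der Hofstad and den Hollander (2024) solved a sparse exponential random graph model that rewards vertices in triangles. For graphs constrained to be locally a lattice, see Benjamini and Ellis (2016).

### 1.2. Goal and innovation

We show that, in every dimension, the random phase ends with a jump at a value of $\beta$ of order $\log N$, and that what follows is not the flat phase. For $D=2$ we locate both transitions exactly.

The difficulty is that squares can be dependent: five faces of a cube force the sixth, which therefore lowers the energy at no cost in entropy. Our main new ingredient is a sharp bound on such dependencies, valid for arbitrary graphs of maximal degree four with the hard-core condition (Lemma 3.5 and Theorem 3.1). We combine it with an enumeration in which flat regions contribute only polynomial factors (Theorem 3.2).

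Several tools are borrowed. Tilting by $b\log N+\theta$, and reducing the second-order term to disjoint copies of the cheapest motif, is the method of Chakraborty, van der Hofstad and den Hollander (2024). The cheap encoding of edges that close short cycles is used by van der Hoorn, Lippner and Mossel (2019). We also use switchings (see Wormald (1999)), the motorcycle graphs of Eppstein et al. (2008), and the enumeration of convex tilings of the sphere that goes back to Thurston (1998).

### 1.3. Organisation

Section 2 states the main theorems and treats general dimension. Section 3 counts the pieces from which 4-regular graphs are built. Section 4 turns these counts into the phase diagram for $D=2$. Section 5 contains a discussion and open problems.

## 2. Regular graphs weighted by curvature

Theorems 2.1–2.4 are formulated in Section 2.1. Section 2.2 gives a formula for the partition function, from which Theorem 2.4 is derived in Section 2.3.

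Throughout, whp means with probability tending to one, and $o(N)$ for a random quantity is meant in probability. Constants $c,C>0$ may change from line to line. The *weight* of a set of graphs is the sum of $\mathrm e^{-\beta H}$ over that set.

### 2.1. Main theorems

Remove from $G$ all edges that lie in no square, and call the remaining components *clusters*. For $k=4$, a *polyhedron* is a cluster that is the graph of a quadrangulation of the sphere with all degrees equal to 3 or 4. By Euler's formula it has exactly eight vertices of degree 3, its *corners*. The smallest polyhedron is the *cube*.

**Theorem 2.1 (Phase diagram in dimension two).** *Let $k=4$.*

*(a) If $\beta-\frac5{24}\log N\to-\infty$, then only $o(N)$ vertices lie in a square.*

*(b) If $\beta-\frac5{24}\log N\to\infty$ and $\beta-\frac38\log N\to-\infty$, then all but $o(N)$ vertices lie in clusters that are cubes.*

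*(c) If $\beta-\frac38\log N\to\infty$, then $H=o(N)$.*

*In particular, $H/N$ tends in probability to $4$, $1$ and $0$, respectively, and for $\beta=b\log N$ with $b\ge0$,*
$$
\lim_{N\to\infty}\frac{\log Z}{N\log N}=\max\Big\{2-4b,\ \frac{11}8-b,\ 1\Big\}. \tag{2.1}
$$

The next two results resolve the jumps.

**Theorem 2.2 (First critical window).** *Let $k=4$ and $\beta=\frac5{24}\log N+\theta$ with $\theta\in\mathbb R$ fixed. Then all but $o(N)$ vertices lie in clusters that are singletons or cubes. The fraction in cubes converges in probability to the unique solution $a(\theta)\in(0,1)$ of*
$$
\frac{a(4-3a)^{12}}{(1-a)^8}=48^7\,\mathrm e^{24\theta}. \tag{2.2}
$$

**Theorem 2.3 (Second critical window and geometric phase).** *Let $k=4$. There is an $\varepsilon>0$ such that the following holds for every fixed $K$. Let $\beta=\frac38\log N+\theta_N$ with $-K\le\theta_N\le\varepsilon\log N$, and put $\rho_0=\mathrm e^{-8\theta_N/3}$.*

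*(a) Whp $H\asymp N\rho_0$, and all but $o(N)$ vertices lie in polyhedra.*

*(b) For every $\delta>0$ there is an $M$ such that whp at most $\delta N$ vertices lie in clusters with more than $M/\rho_0$ vertices.*

*(c) If $\theta_N\to\infty$, then, for every $R$, all but $o(N)$ vertices have an $R$-ball isomorphic to that of $\mathbb Z^2$.*

For general $k$, define
$$
b_1=\frac{k-3+2^{2-k}}{(k-1)(k-2)},\qquad b_2=\frac{1-2^{2-k}}{k-2},
$$
and note that $b_1<1/k<b_2$.

**Theorem 2.4 (Discontinuity in all dimensions).** *For every $k=2D\ge4$ there is a $\beta_c=\beta_c(N)$ with $\frac1{4k}\log N\le\beta_c\le b_1\log N+O(1)$ such that:*

*(a) If $\beta_c-\beta\to\infty$, then only $o(N)$ vertices lie in a square. If $\beta\ge\beta_c$, then whp at least $N/5$ do.*

*(b) For every $b<b_2$ there is a $\delta>0$ such that whp $H\ge\delta N$ when $\beta\le b\log N$.*

### 2.2. Decomposition into clusters

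We regard a cluster as an isomorphism class $A$ of connected, properly two-coloured, $K_{2,3}$-free graphs with degrees at most $k$, in which every edge lies in a square. Isomorphisms preserve colours. Write $v=v(A)$ and $e=e(A)$ for the numbers of vertices and edges. A vertex $u$ has $k-\deg u$ *stubs*. Put
$$
T(A)=kv-2e,\qquad \Gamma(A)=\sum_f\min\{S(f),k-2\},\qquad h(A)=\tfrac12k(k-2)v-\Gamma(A).
$$
Then $H(G)$ is the sum of $h$ over the clusters of $G$. Let $\Gamma(G)$ be the corresponding sum of $\Gamma$.

**Lemma 2.5 (Weight of a family of clusters).** *Let the multiplicities $(m_A)$ give $n$ vertices of each colour in total, and let $L=\frac12\sum_Am_AT(A)$. The weight of the graphs with these clusters is at most*
$$
n!^2\,L!\prod_A\frac{w_A^{m_A}}{m_A!},\qquad w_A=\frac{\mathrm e^{-\beta h(A)}}{|\mathrm{Aut}\,A|\prod_u(k-\deg u)!}. \tag{2.3}
$$
*If $L\ge C$, then it is at least $N^{-C}$ times this quantity.*

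*Proof.* The clusters can be placed in $n!^2/\prod_A(|\mathrm{Aut}\,A|^{m_A}m_A!)$ ways. Each colour has $L$ stubs. Pair black with white stubs, and call a new edge *bad* if it lies on a cycle of length 2 or 4. The graphs to be counted come from the pairings without bad edges, each from $\prod_u(k-\deg u)!$ pairings. This gives the upper bound.

There are $O(L^i)$ potential cycles of length at most 4 with $i$ new edges. In a uniform pairing each occurs with probability $O(L^{-i})$, so half of the pairings have at most $C$ bad edges. Given a bad edge $xy$, choose a new edge $x'y'$ that is not bad and is at distance more than 10 from it, and replace the two by $xy'$ and $x'y$. Neither of these lies on a cycle of length at most 4, so the number of bad edges drops. Only $L^{O(1)}$ pairings lie within $C$ switchings of a given one, which gives the lower bound. ∎

### 2.3. The random phase ends with a jump: proof of Theorem 2.4

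Let $Z_q$ be the weight of the graphs with exactly $q$ vertices in squares. Since $\ell!=N^\ell\mathrm e^{O(N)}$ for $0\le\ell\le kN$, Lemma 2.5 gives
$$
Z_0=\mathrm e^{O(N)}N^{kN/2}\mathrm e^{-\beta k(k-2)N/2}.
$$
It also gives $Z_q/Z_0\le\mathrm e^{O(N)}a_q$, with a matching lower bound for $q\le2N/5$, uniformly in $\beta$. Here
$$
a_q=\sum_{(m_A)}\prod_A\frac1{m_A!}\Big(\frac{N^{v(A)-e(A)}\mathrm e^{\beta\Gamma(A)}}{|\mathrm{Aut}\,A|}\Big)^{m_A},
$$
where the sum runs over families of non-singleton clusters with $q$ vertices in total. The binomial theorem gives $a_q^2\le2^{2q}a_{2q}$. Hence, for a large constant $K$,
$$
(Z_q/Z_0)^2\le\mathrm e^{KN}Z/Z_0,\qquad q\le N/5. \tag{2.4}
$$

The ratio $Z/Z_0$ is proportional to $\sum_G\mathrm e^{\beta\Gamma(G)}$, and so increases with $\beta$. Order the edges of $G$ lexicographically. At least $\Gamma(G)/4k$ edges are the last edge of some square. Each of these is determined by one endpoint and a three-step walk along earlier edges. Thus at most $C^NN^{kN/2-g/4k}$ graphs have $\Gamma=g$, and $Z/Z_0\le C^N$ at $\beta=\frac1{4k}\log N$.

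In the other direction, cover all but $O(1)$ vertices by $(k-1)$-dimensional hypercubes. For $\beta=O(\log N)$, Lemma 2.5 gives
$$
Z\ge\mathrm e^{-O(N)}N^{(3/2-2^{1-k})N}\mathrm e^{-\beta(k-2)N/2}. \tag{2.5}
$$
Therefore, for $K$ large, the solution $\beta_c$ of $Z/Z_0=\mathrm e^{2KN}$ obeys the stated bounds.

**Part (a).** If $\beta\ge\beta_c$, then (2.4) gives $Z_q/Z\le\mathrm e^{-KN/2}$ for all $q\le N/5$. If $\beta=\beta_c-\omega$, then
$$
\mathbb P_\beta(\Gamma\ge3KN/\omega)\le\mathrm e^{-3KN}\mathrm e^{2KN},
$$
and at most $\Gamma(G)$ vertices lie in squares.

**Part (b).** By (2.5), $Z\ge N^{(1+c)N}$ for some $c=c(b)>0$. It suffices to show that, for small $\delta$, at most $N^{(1+c/2)N}$ graphs have $H\le\delta N$. We use an elementary instance of the incompatibility of non-negative curvature with expansion (cf. Salez (2022)).

Call a vertex $o$ *good* if all edges within distance $R$ of it have $S\ge k-2$. At each endpoint, such an edge has at most one *opposite* edge, with which it shares no square. Let $p(u)$ be the number of neighbours of $u$ that are closer to $o$.

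Suppose that $u$ is such a neighbour of a vertex $w$ in the $R$-ball. Each closer neighbour $x$ of $u$ lies in a square $xuwy$, unless $ux$ is opposite to $uw$. The vertices $y$ are closer neighbours of $w$ other than $u$, and they are distinct because there is no $K_{2,3}$. So $p(u)\le p(w)$, with strict inequality unless the edge opposite to $uw$ at $u$ leads closer to $o$. A shortest path to $o$ that goes straight whenever possible therefore turns at most $k$ times. Hence the $R$-ball has at most $(k(R+1))^{k+1}$ vertices.

Given $\eta>0$, choose $R$ so that this bound is below $(1+\eta)^R$. Repeatedly remove a ball of the remaining graph, centred at a good vertex and of radius less than $R$, whose outer boundary is at most $\eta$ times its size. At most $C_RH$ vertices are left at the end. So deleting $k(\eta+C_R\delta)N$ edges leaves components of bounded size. The number of such graphs is at most $C_R^N\,N!\,N^{k(\eta+C_R\delta)N}$. Take first $\eta$ and then $\delta$ small. ∎

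## 3. Clusters of maximal degree four

From now on $k=4$. Section 3.1 states three results on clusters. Section 3.2 contains the structural lemma behind them, and Sections 3.3–3.5 give their proofs.

### 3.1. Results for clusters

A *complex* is a finite bipartite $K_{2,3}$-free graph with degrees at most 4, together with a set of its squares, called *faces*. In a complex, $S(f)$ counts faces, and $v,e,T,\Gamma$ and $h=4v-\Gamma$ are defined as before. A cluster is a complex with all its squares as faces.

Two adjacent edges lie in at most one square, so $S\le3$. An edge is *full* if $S=3$. The *link* of a vertex is the graph on its edges in which two edges are adjacent when they share a face.

A *block* is a connected complex, with at least one edge, in which $S\ge2$ everywhere. Its links are $C_3$, $C_4$, $K_4$ minus an edge, or $K_4$. Its $t=4v-2e$ vertices of degree 3 are its *corners*.

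To *peel* a connected complex, repeatedly delete an edge that lies in exactly one face, together with that face. Fix one such peeling for each complex, and let $P$ be the number of peeled faces. The surviving faces, with their edges and vertices, form the *core*. The core is a disjoint union of blocks $B_1,\dots,B_j$, with parameters $v_i,e_i,t_i$.

Contracting each block in the peeled complex leaves a connected multigraph, with cycle rank
$$
r=\Big(e-P-\sum_ie_i\Big)-\Big(v-\sum_iv_i+j\Big)+1\ge0. \tag{3.1}
$$
Put $\gamma=r-1+T/2$. This is the power of $N$ that a cluster contributes to the entropy. A polyhedron is a block with $t=T=h=8$, $r=0$ and $\gamma=3$.

**Theorem 3.1 (Entropy versus energy).** *A cluster that is not a polyhedron satisfies*
$$
\gamma\le\tfrac38h-\tfrac1{64}h. \tag{3.2}
$$
*A cluster that is neither a singleton nor a cube satisfies*
$$
\gamma-v+\tfrac5{24}\Gamma\le-\tfrac1{96}v. \tag{3.3}
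$$

**Theorem 3.2 (Number of clusters).** *There is a constant $C_0$ such that, for all $h,r\ge0$ and $0<s\le\frac12$,*
$$
\sum_{A:\ h(A)=h,\ r(A)=r}\mathrm e^{-sv(A)}\le s^{-C_0(h+1)}(h+1)^r.
$$

Give a polyhedron the flat metric in which its quadrangles are unit squares. For an integer $R\ge1$, call it *$R$-thin* if some vertex at flat distance more than $50R$ from all corners has a graph $R$-ball that is not isomorphic to that of $\mathbb Z^2$.

**Theorem 3.3 (Number of polyhedra).** *The number of polyhedra with at most $v\ge8$ vertices is of order $v^6$, and each has at most 48 automorphisms. For every $v$, only $O_R(1)$ polyhedra with $v$ vertices are $R$-thin.*

### 3.2. A block has at most eight corners

Let $W$ be the number of edges that are full in the complex but are not full edges of its core.

**Lemma 3.4 (Euler identity).** *Every connected complex satisfies*
$$
\gamma=\tfrac14(h-W)+\sum_i\big(\tfrac14t_i-1\big). \tag{3.4}
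$$

*Proof.* A core edge lies in at most one peeled face, and does so exactly when it is counted by $W$. Any other edge lies in $\min\{S,2\}$ peeled faces, plus one if it is counted by $W$. Hence $4P=4v-h-2\sum_ie_i+W$. Substitute this into (3.1). ∎

A *seam* of a block is a face whose edges are all full and whose vertices meet no other full edge. Distinct seams are vertex-disjoint. Let $x(B)$ be the number of full edges of $B$ that lie in no seam.

**Lemma 3.5 (Structure of blocks).** *Every block $B$ satisfies $x(B)\le45(8-t)$. In particular $t\le8$, and if $t=8$, then the graph of $B$ is a polyhedron.*

*Proof.* We use induction on the number of faces. If all edges are full, then $t=0$ and any two vertices have zero or two common neighbours. A connected 4-regular graph with this property has at most $2^4$ vertices (Mulder (1979)), so $x(B)\le32$.

Otherwise choose a face $\sigma$ that has a non-full edge. Let $X$ be $B$ without this face, keeping its edges, and let $B_1,\dots,B_j$ be the blocks of the core of $X$. Call an edge *new* if it is full in $B$ but not in this core, and let $W'$ be the number of new edges. If $\sigma$ has $i$ full edges, then $h(X)=t+4-i$ and $W(X)=W'-i$. Since $T(X)=t$ and $r\ge0$, (3.4) gives
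$$
8-t\ge(W'-4j)+\sum_i(8-t_i). \tag{3.5}
$$

Let $F_i$ be the set of edges of $B_i$ that lie in a face of $B$ outside $B_i$. These edges are new. The links of $B$ are connected, so any two faces are joined by a chain of faces sharing edges. As $\sigma\notin B_i$, the set $F_i$ is not empty.

Every endpoint $u$ of an edge of $F_i$ meets a second edge of $F_i$. Indeed, take an outside face through the first edge, and let $f$ be its other edge at $u$. If $f\in B_i$, then $f\in F_i$. If not, then $u$ is a corner of $B_i$, and a second face through $f$ supplies the second edge. So $F_i$ contains a cycle, and $|F_i|\ge4$.

Suppose that $|F_i|=4$, so that $F_i$ is a square. An outside face containing two adjacent edges of $B_i$ would have to be $F_i$ itself. This is impossible, because a peeled face has an edge outside the core and $\sigma$ has a non-full edge. Hence every vertex of $F_i$ is a corner of $B_i$, and its third edge in $B_i$ is not full in $B$. Its link in $B$ is therefore $K_4$ minus an edge, in which the two full edges share a face. Thus $F_i$ is a seam of $B$, and it meets no seam of $B_i$.

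At most $W'-4j$ indices have $|F_i|\ge5$. So at most $5(W'-4j)$ new edges lie outside the seams just found. Each of them meets at most two seams of the core, and all other seams of the core remain seams of $B$. By induction and (3.5),
$$
x(B)\le\sum_ix(B_i)+9\cdot5\,(W'-4j)\le45(8-t).
$$

If $t=8$, then all full edges lie in seams. Removing the seam faces leaves a closed surface with Euler characteristic $v-e+e/2=t/4=2$, which is a sphere. ∎

### 3.3. Cubes and polyhedra are optimal: proof of Theorem 3.1

Let $A$ be a cluster that is not a polyhedron, and put $\tau=\sum_it_i$ and $d=\sum_i(8-t_i)$. If $A$ is itself a block, then $d\ge1$ by Lemma 3.5. Otherwise each block meets an edge outside it. That edge lies in a square, so the block contains an edge counted by $W$. In both cases,
$$
j\le W+d. \tag{3.6}
$$

The energy $h$ is the sum of $\frac12(2-S)_+$ over all half-edges and stubs, where $S=0$ for stubs. Each corner of a block has one half-edge or stub outside the core. Let $h_0\le\tau$ be the contribution of these, and let $h_1=h-h_0$.

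Each face through such a half-edge contains a core edge at that corner, and this edge is counted by $W$. So the values of $S$ on these half-edges sum to at most $2W$. Since $1\le\frac12(2-S)_++\frac12S$, we get $\tau\le h_0+W$. Now (3.4) gives
$$
8\gamma=2h-2W+\tau-d\le3h-(h_1+W+d). \tag{3.7}
$$
By (3.6), $h\le8j+h_1\le8(h_1+W+d)$, and (3.2) follows. Since $\gamma\ge-1$, (3.7) also gives
$$
j\le W+d\le3h+8. \tag{3.8}
$$

We turn to (3.3). The neighbours of a vertex of a block have at least six further edges, and at most two of these end at any one vertex. So each colour class of a block has at least four vertices, $e_i\ge12$ and $\Gamma\ge24j$. By (3.4) and (3.6),
$$
\gamma=\tfrac14h+j-\tfrac14(W+d)\le\tfrac14h+\tfrac34j.
$$
Hence
$$
\gamma-v+\tfrac5{24}\Gamma=\gamma-\tfrac14h-\tfrac1{24}\Gamma\le-\tfrac1{96}\Gamma,
$$
and $\Gamma\ge e\ge v$ unless $A$ is a singleton. For a polyhedron, the left-hand side of (3.3) equals $(8-v)/6$, which is at most $-v/54$ when $v\ge9$. The only polyhedron with $v=8$ is the cube. ∎

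### 3.4. Flat regions carry little entropy: proof of Theorem 3.2

**Lemma 3.6 (Cutting into rectangles).** *Let $X$ be a complex in which every edge lies in a face. Let the vertex set $Y$ meet every component and contain every vertex whose link is not $C_4$. Then $X$ can be cut into lattice rectangles along a subgraph, the mesh, that contains all edges at $Y$. The mesh consists of at most $5|Y|$ nodes, including $Y$, joined by paths called arcs.*

*Proof.* Start with $Y$ as the mesh. Take in turn each half-edge at $Y$ that is not yet used, follow it straight until it first reaches the mesh or its own trace, and add this path. The nodes are $Y$ and the endpoints of these at most $4|Y|$ paths.

Glue the faces only along edges outside the mesh. This gives flat surfaces with non-empty boundary and with boundary angles $\pi/2$ or $\pi$. Every boundary component has an angle $\pi/2$, since following a path backwards leads to $Y$. By Gauss–Bonnet, each surface is a disc with four right angles, and hence a rectangle. ∎

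Take a block and remove its seam faces. By Lemma 3.5, only boundedly many links differ from $C_4$. By Lemma 3.6, its graph is determined by a bounded gluing pattern and boundedly many arc lengths. Hence
$$
\text{at most $v^C$ graphs on $v$ vertices underlie blocks.} \tag{3.9}
$$
This settles the clusters that are blocks, and singletons are trivial.

For any other cluster $A$, let $X$ be the union of its peeled faces, which contains all non-core edges. Let $Y$ consist of the vertices of $X$ that are in the core or have a link other than $C_4$. Each of these meets a stub, an edge with $S=1$, or an edge counted by $W$. So $|Y|\le2h+2W=O(h+1)$ by (3.8). A component of $X$ that avoids $Y$ could not have been peeled, so Lemma 3.6 applies.

Order the rectangles $Q$ by the time at which their first face is peeled. The edge deleted at that time lies on a non-core arc $\alpha_Q$. This arc occurs exactly once on the boundary of $Q$, and on no later rectangle.

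Let $\Lambda$ be the multigraph whose vertices are the blocks and the non-core nodes, and whose edges are the non-core arcs. It has size $O(h+1)$ and degrees at most 8. Deleting the arcs $\alpha_Q$ in order keeps $\Lambda$ connected. The remaining multigraph $\Lambda_0$ has the same Euler characteristic as $A$ with its blocks contracted, so its cycle rank is $r$.

Number the half-edges at each vertex of $\Lambda$, using for a block the corners of a fixed reference copy. Up to its colouring, $A$ is determined by the following data.

1. The isomorphism types of the graphs of the blocks, and the lengths of the arcs.
2. A spanning tree of $\Lambda_0$, with its half-edge numbers. There are at most $C^{h+1}$ choices.
3. The other $r$ edges of $\Lambda_0$, given as a set of half-edges and a matching on it. There are at most $C^{h+1}(2r)^r\le C^{h+1}(h+1)^r$ choices, since $r=O(h+1)$.
4. For each $Q$, the half-edge at one end of $\alpha_Q$, and the boundary walk of $Q$ from that end, written as a sequence of local edge numbers with the right angles marked. These walks have total length $O(h+1)$, so there are at most $C^{h+1}$ choices.

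The walk in item 4 locates the other end of $\alpha_Q$ once the arcs of the later rectangles are known. The order need not be recorded: at each step, complete any walk whose other arcs are already known.

It remains to sum $\mathrm e^{-sv(A)}$ over item 1. By (3.9), each block contributes a factor at most $s^{-C}$. Each arc contributes at most $\sum_{\ell\ge1}\mathrm e^{-s(\ell-1)}\le2/s$. There are $O(h+1)$ factors, which proves the theorem. ∎

### 3.5. Counting polyhedra: proof of Theorem 3.3

**The total number.** By Koziarz and Nguyen (2021, Theorem 1.1(ii)), the number of quadrangulations of the sphere with at most $m$ faces, eight vertices of degree 3 and all others of degree 4, is asymptotic to $cm^6$ with $c>0$. These maps are bipartite. We check that they are simple and $K_{2,3}$-free. The *angle* of a cycle at a vertex, on a given side, is the number of face corners there.

Suppose that a 2-cycle $uw$ has angle 1 at $u$, and choose it with a minimal side. The face at $u$ has boundary $uwzw$. Its two edges $wz$ are distinct and bound a smaller disc with angle 1 at $w$, a contradiction. So all angles of 2-cycles equal 2. Now take a minimal disc bounded by a 2-cycle, and the two faces along its boundary. Their opposite edges either coincide, giving a vertex of degree 2, or bound a smaller disc. Hence there are no 2-cycles.

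Next suppose that a square $uxwy$ has angle 1 at $u$ on a side that is not a face, and choose this side minimal. Let $uxzy$ be the face at $u$. The square $zxwy$ bounds a smaller disc, which is not a face since $\deg z\ge3$, and so has no angle 1. Hence $uxwy$ has angle 3 at $x$ and $y$, and at least 2 at $w$. On its other side, the faces at $x$ and $y$ then either coincide, so that $\deg u=2$, or share a path $upw$, so that $\deg p=2$. Both are impossible.

In a $K_{2,3}$, two of the three regions have angle 1 at a branch vertex. They would therefore be faces sharing a path of length two, which again gives a vertex of degree 2. So every such quadrangulation yields a polyhedron.

Conversely, by Lemma 3.5 the links of a polyhedron are $C_3$, $C_4$ or $K_4$ minus an edge. Each has a unique Hamilton cycle, so the graph determines the quadrangulation. This gives the order $v^6$. An automorphism is determined by the image of one of the 48 ordered pairs of edges at corners.

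**Thin polyhedra.** Let $o$ be a vertex that makes $B$ $R$-thin. There is a local isometry $\varphi$ from the planar disc of radius $50R$ to $B$ that sends $0$ to $o$ and lattice squares to faces. It is not injective on the closed disc of radius $R+1$.

If $\varphi(p)=\varphi(p')$ for distinct $p,p'$ within distance $4R$ of $0$, then $\varphi\circ g=\varphi$ for an orientation-preserving lattice isometry $g$ with $g(p)=p'$. A non-trivial rotation $g$ would have its centre within distance $|p-p'|$ of $p$, contradicting local injectivity. So $g$ is a translation. It follows that $o$ lies on a simple closed geodesic, given by a lattice vector $u$ with $|u|\le4R$.

By Gauss–Bonnet, each side of this geodesic contains four corners. Push the geodesic to either side until it is within distance 1 of a corner. This sweeps out an embedded cylinder, since a first self-contact away from the corners would close up a Möbius band.

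In each remaining cap, let $L(y)$ be the length of the set at distance $y$ from the boundary, and let $\omega(y)$ be the total curvature within that distance. The Bol–Fiala inequality (see Burago and Zalgaller (1988, Chapter 1)) gives $L(y)\le L(0)-\int_0^y\omega$ for almost every $y$ up to the inradius. Here $\omega\ge0$, and $\omega(y)\ge\pi/2$ for $y\ge1$. Hence the caps have area $O(R^2)$.

The tiling of the cylinder is periodic under the lattice vector $u^\perp$. So $B$ arises from one of $O_R(1)$ quadrangulations with a marked cylinder by inserting periods, and the number of periods is determined by $v(B)$. ∎

## 4. The phase diagram in dimension two

The two windows are treated in Sections 4.1 and 4.2. Section 4.3 interpolates between them.

### 4.1. Cubes appear: proof of Theorem 2.2

A singleton has $w_A=\mathrm e^{-4\beta}/24$ and the cube has $w_A=\mathrm e^{-8\beta}/24$. For $m$ cubes and $N-8m$ singletons, (2.3) equals
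$$
U(m)=n!^2\Big(\frac{\mathrm e^{-4\beta}}{24}\Big)^N\,\frac{(2N-12m)!\,(24^7N^5\mathrm e^{24\theta})^m}{m!\,(n-4m)!^2},
$$
and $Z\ge N^{-C}\max_mU(m)$.

Now allow other clusters, with $q$ vertices in total. We use $2N-12m\ge N/2$ and $L!/(L-i)!\ge(L/\mathrm e)^i$. These show that (2.3) is at most $U(m)\prod_Az_A^{m_A}/m_A!$, where the product runs over the other clusters and
$$
z_A=C^vN^{v-e+5\Gamma/24}=C^vN^{T/2-v+5\Gamma/24}.
$$
By Theorem 3.2 with $s=\frac12$, at most $C^vN^r$ clusters have given $h$, $r$ and $v\le N$. Since $r+T/2=\gamma+1$, (3.3) yields
$$
\sum_Az_A\mathrm e^{v(A)}\le\sum_{v\ge4}C^vN^{1-v/96}=o(N).
$$
Consequently,
$$
\sum_{G\text{ with $m$ cubes}}\mathrm e^{-\beta H+q}\le U(m)\,\mathrm e^{o(N)}. \tag{4.1}
$$
In particular $q=o(N)$.

By Stirling's formula, uniformly in $m$,
$$
\frac1N\log\frac{U(m)}{U(0)}=\frac18\int_0^{8m/N}\log\frac{48^7\mathrm e^{24\theta}(1-a)^8}{a(4-3a)^{12}}\,\mathrm da+o(1). \tag{4.2}
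$$
The integrand has derivative
$$
-\frac{4-11a+15a^2}{a(1-a)(4-3a)}<0,
$$
and decreases from $\infty$ to $-\infty$. So the integral has a unique maximum, at the solution of (2.2). By (4.1), $8m/N$ concentrates there. ∎

### 4.2. Polyhedra grow: proof of Theorem 2.3

Constants may now depend on $K$. Define
$$
\Phi(s)=\sum_{B\text{ polyhedron}}\frac{\mathrm e^{-sv(B)}}{|\mathrm{Aut}\,B|}.
$$
By Theorem 3.3, $\Phi(s)\asymp s^{-6}$ on $(0,1]$. The cube gives $\Phi(s)\ge\mathrm e^{-8s}/24$ for all $s>0$.

**The variational problem.** Put $\psi(0)=0$ and, for $0<\rho\le\frac18$,
$$
\psi(\rho)=\rho\log\big(256\rho^3\mathrm e^{-3-8\theta_N}\big)+\inf_{s>0}\,[s+\rho\log\Phi(s)].
$$
For $s=y\rho\le1$, the bracket equals $\rho(y-6\log y-6\log\rho+O(1))$. For $s\ge1$ it is at least $1-C\rho$. Hence
$$
\psi(\rho)=3\rho\log(\rho_0/\rho)+O(\rho). \tag{4.3}
$$
Moreover, any $s$ that attains the infimum up to an error $\rho$ satisfies $s\ge c\rho$, and tends to 0 as $\rho\to0$.

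By (4.3), $\psi^\star=\sup\psi$ is of order $\rho_0$. There is also a constant $C_1$ such that $\psi\le\psi^\star/2$ outside $I=[\rho_0/C_1,C_1\rho_0]$.

Take $C_0\ge1$ in Theorem 3.2, and put $\eta=1/(400C_0)$ and $\varepsilon=\eta/3$. Then $N^{-\eta}=o(\rho_0)$.

**Lower bound.** We claim that
$$
Z\ge n!^2\exp\big(N\psi^\star-o(N\rho_0)\big). \tag{4.4}
$$
The infimum in $\psi$ is concave and upper semicontinuous in $\rho$, so it is continuous at $\frac18$. It therefore suffices to prove (4.4) with $\psi(\rho)$ in place of $\psi^\star$, for $\rho\in I$ bounded away from $\frac18$.

For such $\rho$ the minimiser $s$ is bounded. A random polyhedron with law proportional to $\mathrm e^{-sv}/|\mathrm{Aut}|$ has mean size $1/\rho$. The second moment of its size is at most $Cs^{-2}\Phi(s/2)/\Phi(s)=O(\rho^{-2})$. Its two colour classes differ in size by at most 2, and this difference has mean zero.

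Sample $m=\lfloor\rho(N-N^{2/3})\rfloor$ such polyhedra independently. By Chebyshev's inequality, with probability at least $\frac12$ they use between $n-N^{2/3}$ and $n$ vertices of each colour. Fill up with singletons. Then Lemma 2.5 gives
$$
Z\ge n!^2\,\frac{(4m)!}{m!}\big(\mathrm e^{-8\beta}\Phi(s)\big)^m\exp\big(sN-O(N^{2/3}\log N)\big),
$$
and Stirling's formula yields (4.4).

**Upper bound.** Let $\mathcal E$ be any set of polyhedra, and put $\Phi_{\mathcal E}(s)=\sum_{B\in\mathcal E}\mathrm e^{-sv(B)/2}$. For a graph $G$, let $m$ be its number of polyhedra and $h'$ the energy of its other clusters. Let $q$ be the number of vertices in these other clusters or in members of $\mathcal E$.

In (2.3), bound $L!$ by $(4m)!$ times a factor $(2N)^{T/2}$ for each other cluster. Insert $1=\mathrm e^{sN}\prod_A\mathrm e^{-sv(A)m_A}$ and sum over all multiplicities. For $s\ge N^{-\eta}$ this gives
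$$
\sum_{G\text{ with $m$ polyhedra}}\mathrm e^{-\beta H+h'+sq/2}\le n!^2\,\frac{(4m)!}{m!}\Big(\mathrm e^{-8\beta}[\Phi(s)+\Phi_{\mathcal E}(s)]\Big)^m\mathrm e^{sN+\zeta}, \tag{4.5}
$$
where
$$
\zeta=\sum_A(2N)^{T/2}\,\mathrm e^{-(\beta-1)h}\,\mathrm e^{-N^{-\eta}v/2}.
$$
The last sum runs over the clusters with $v\le N$ that are not polyhedra.

A cluster with $h=0$ is a block with $T=r=0$. By Theorem 3.2 such clusters contribute at most $(2N^\eta)^{C_0}$ to $\zeta$. For $h\ge1$ we have $h+1\le5N$, and there are $O(h^2)$ possible pairs $(r,T)$. Theorem 3.2 and (3.2) bound the remaining contribution by
$$
\sum_{h\ge1}Ch^2\,(5N)^{1+3h/8-h/64}\,N^{-3h/8}\,\mathrm e^{(K+1)h}\,(2N^\eta)^{2C_0h}=O(N^{0.99}).
$$
Hence $\zeta=o(N\rho_0)$.

**Conclusion.** For $m\ge1$, choose $s$ attaining the infimum in $\psi(m/N)$ up to an error $1/N$, and raise it to $N^{-\eta}$ if it is smaller. Since $\Phi$ is decreasing, this costs at most $N^{-\eta}$. For $m=0$ take $s=N^{-\eta}$. Dividing (4.5) by (4.4), we obtain
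$$
\mathbb E_\beta\big[\mathrm e^{h'+sq/2};\ m\text{ polyhedra}\big]\le\exp\Big(N\big(\psi(\tfrac mN)-\psi^\star\big)+m\frac{\Phi_{\mathcal E}(s)}{\Phi(s)}+o(N\rho_0)\Big). \tag{4.6}
$$

With $\mathcal E=\emptyset$, this shows that whp $m/N\in I$ and $h'\le N\rho_0$. So $H=8m+h'\asymp N\rho_0$.

For $m/N\in I$ we have $s\ge c\rho_0$. By (4.6), there is therefore a constant $c'>0$ such that whp $q\le\delta N$, provided that $\Phi_{\mathcal E}(s)/\Phi(s)\le c'\delta$ for these $m$. We make three choices of $\mathcal E$.

- The choice $\mathcal E=\emptyset$ completes (a).
- For (b), let $\mathcal E$ consist of the polyhedra with more than $M/\rho_0$ vertices. Then $\Phi_{\mathcal E}(s)\le48\,\mathrm e^{-sM/(4\rho_0)}\Phi(s/4)$, and $\Phi(s/4)\le C\mathrm e^{8s}\Phi(s)$. So the ratio is at most $C\mathrm e^{-cM}$ for large $M$.
- For (c), let $\mathcal E$ consist of the $R$-thin polyhedra. Now $s\to0$, and the ratio is $O_R(s^5)$ by Theorem 3.3. Only $O_R(m)=o(N)$ vertices are within flat distance $50R$ of a corner. Every other vertex of a polyhedron outside $\mathcal E$ has the $R$-ball of $\mathbb Z^2$. ∎

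### 4.3. Outside the windows: proof of Theorem 2.1

The energy $H$ is stochastically decreasing in $\beta$, and $\Gamma=4N-H$. Theorem 2.2 gives $\Gamma/N\to3a(\theta)$, and $a(\theta)\to0$ as $\theta\to-\infty$. This proves (a). In the same way, Theorem 2.3(a) proves (c).

For (b), let $Z'$ be the weight of the graphs with at least $\delta N$ vertices outside cubes. Let $Z''$ be the weight of those that consist of $\lfloor N/8\rfloor$ cubes and at most six singletons. The latter graphs all have the same energy, so $Z'/Z''$ is convex in $\beta$.

At $\beta=\frac5{24}\log N+\theta$, (4.1) and (4.2) give
$$
Z'/Z''\le\exp\big(CN-3\theta\delta N+o(N)\big).
$$
The graphs in $Z'$ have at most $(\frac18-\frac\delta{72})N$ polyhedra, because every polyhedron other than the cube has at least nine vertices. At $\beta=\frac38\log N-\theta$ with $\theta>0$, (4.5) with $s=1$ and Lemma 2.5 therefore give
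$$
Z'/Z''\le\exp\big(CN-\tfrac19\theta\delta N+o(N)\big).
$$
In both bounds $C$ is independent of $\theta$. For a large fixed $\theta$, both are at most $\mathrm e^{-N}$, and by convexity the same holds for all $\beta$ in between. This proves (b).

Finally, $Z=N^{2N}\mathrm e^{O(N)}$ at $\beta=0$, and $\partial_\beta\log Z=-\mathbb E_\beta H$. Dominated convergence gives (2.1). ∎

## 5. Discussion and open problems

Section 5.1 compares the theorems with the predictions from physics. Section 5.2 lists what is not proved here.

### 5.1. Discussion of the main results

For $D=2$, the mean curvature per edge jumps from $-1$ to $-\frac14$ and then to $0$ as $\beta/\log N$ increases. Magnifying the jumps does not reveal a diverging cluster size. The function $a(\theta)$ is analytic, and in both windows the size of the cluster of a typical vertex is tight for bounded $\theta$. The two thresholds are only $\frac16\log N$ apart, which is less than $1.2$ for $N\le1000$. This may explain why simulations suggest a single smooth transition.

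By passing to subsequences, Theorems 2.1–2.3 show that, for every sequence $\beta_N\ge0$, only $o(N)$ edges lie in exactly one square. Hyperbolic tessellations in which squares border larger faces with positive density therefore never occur in equilibrium. The prediction that flat space emerges is correct locally in the range of Theorem 2.3(c), although the graph then consists of many spheres joined at their corners.

### 5.2. Open problems

For $\beta=b\log N$ with $b>\frac38+\varepsilon$ we have shown that $H=o(N)$, but we have not identified the local limit. Heuristically, polyhedra contribute a term of order $N^{2-8b/3}$ to $\log(Z/n!^2)$, while closed tori and Klein bottles contribute a term of order $\sqrt N$. We therefore conjecture that Theorem 2.3 extends to all $b<\frac9{16}$, and that closed components take over beyond that value.

For $D\ge3$, are the transitions located exactly at $b_1\log N$ and $b_2\log N$? This would need an analogue of Lemma 3.5 for higher degrees. It would also be interesting to treat the non-bipartite ensemble, in which triangles and pentagons contribute to the curvature.
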